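\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{Expansions at infinity and the vanishing of hyperelliptic Abelian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gavrilov and Pakovich on the identical vanishing of polynomial hyperelliptic Abelian integrals, (a) along arbitrary cycles and (b) along real ovals. The binomial series and a parity count take the place of the moment problem on Riemann surfaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a polynomial of degree $n\geq 2$, and let $\gamma(t)$ be a continuous family of one-cycles on the curves $C_t=\{(x,y)\in\C^2: y^2-f(x)=t\}$. The integral of any polynomial one-form along $\gamma(t)$ can be written as
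\begin{equation}\label{I}
I(t)=\int_{\gamma(t)}y\,dK(x),\qquad K\in\C[x].
\end{equation}
This paper gives a new proof of the solution, due to Gavrilov and Pakovich \cite{GP}, of the vanishing problem for such integrals. The solution has two parts.

\begin{description}
\item[(a)] For arbitrary cycles, $I$ is rational exactly when finitely many zero-dimensional integrals of $K$ are constant \cite[Theorem 4.1]{GP}. In Theorem \ref{cycles} we show that a single zero-dimensional integral decides both whether $I$ is rational and whether it is zero.

\item[(b)] For real $f$ and ovals lying over segments $[x_1(t),x_2(t)]$, one has $I\equiv0$ exactly when $f$ and $K$ are polynomials in some $r\in\R[x]$ with $r(x_1(t))\equiv r(x_2(t))$. This is the concluding result of \cite{GP} (Theorem 4.3 there), which we regard as its main theorem. It is Theorem \ref{ovals} below.
\end{description}

Zero-dimensional Abelian integrals are due to Gavrilov and Movasati \cite{GM}. Christopher and Marde\v si\'c \cite{CM} used them to prove (b) for ovals which shrink to a Morse point. They obtain $K(x_1)\equiv K(x_2)$ from a computation at that point and then apply L\"uroth's theorem. We keep their last step.

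A general family of ovals does not shrink to a point. To treat it, Gavrilov and Pakovich view the derivatives of $I$ as moments on a compact Riemann surface, deform the cycle onto a graph called a constellation, and study the jumps of a Cauchy type integral. This gives (a), from which they deduce (b). In the arXiv version of \cite{GP}, whose numbering we follow, that deduction needs a further argument; see the remark at the end of Section \ref{hyper}.

The idea of the present proof is to compute at $t=\infty$, where the expansion of $I$ is the termwise integral of order $1/2$ of a zero-dimensional integral $\varphi$. This relation between periods and half-order integrals goes back to Abel. \'Alvarez, Bravo and Marde\v si\'c \cite{ABM} also reduce hyperelliptic integrals to zero-cycles. As we recall it, their reduction likewise compares expansions at infinity and meets an exceptional case in even degree, so we claim no priority for the expansion or for the use of a single zero-cycle. The exception arises because half-order integration annihilates $t^{-3/2},t^{-5/2},\dots$, and so $I\equiv0$ does not always force $\varphi\equiv0$. Our main observation, for which we know no earlier source, is that a parity count excludes this when the zero-cycle is a difference of two points, as it is for an oval.

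The whole proof of (b) consists of Section \ref{zero} and Subsections \ref{expansion} and \ref{ovalsec}. Apart from basic facts on algebraic functions, it uses only Euler's Beta integral and L\"uroth's theorem. Section \ref{compl} is a complement. It recovers (a) in the exact form given in \cite{GP}, and shortens the description given there of vanishing zero-dimensional integrals. The moment theorem \cite[Theorem 2.1]{GP} is neither used nor reproved.

\section{Zero-dimensional Abelian integrals near infinity}\label{zero}

Put $P=-f$, so that $y^2=t-P(x)$ on $C_t$, and let $R$ exceed the moduli of the finite critical values of $P$. For $|t|>R$ the roots $u_j(t)$, $j\in\Z/n\Z$, of $P(x)=t$ are convergent Laurent series in $t^{-1/n}$. We number them so that the continuation $\sigma$ along a large counterclockwise circle takes $u_j$ to $u_{j+1}$. The monodromy group $G$ of $P$ permutes the $u_j$ and acts on the field $\C(u_0,\dots,u_{n-1})$ with fixed field $\C(t)$.

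A \emph{zero-cycle} is a formal sum $\delta=\sum n_ju_j$ with $n_j\in\Z$ and $\sum n_j=0$. The integral of a polynomial $K$ along $\delta$ is
\begin{equation}\label{phi}
\varphi(t)=\int_{\delta}K=\sum_j n_jK(u_j(t))
=\sum_{\lambda\in\frac1n\Z\setminus\Z}a_\lambda t^\lambda ,\qquad |t|>R.
\end{equation}
The exponents are bounded above. No integer exponent occurs, because an integer power of $t$ has the same coefficient in every $K(u_j)$. In particular, $\varphi$ can be constant only if it is zero. Notice also that $\sigma\varphi=-\varphi$ if and only if all the exponents which occur lie in $\frac12+\Z$.

\begin{proposition}\label{parity}
Let $\varphi=K(u_p)-K(u_q)$. If $\sigma\varphi=-\varphi$, then $\varphi^2$ is a polynomial in $t$.
\end{proposition}

\begin{proof}
Assume that $\varphi\not\equiv0$. Write $K_j=K(u_j)$ and shift the numbering so that $\varphi=K_d-K_0$ with $0<d<n$. Applying powers of $\sigma$ gives
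\begin{equation}\label{step}
K_{j+d}-K_j=(-1)^j\varphi,\qquad j\in\Z .
\end{equation}
The number $d$ is odd, since otherwise the sum of \eqref{step} over $j=0,d,\dots,(n-1)d$ would give $0=n\varphi$.

Suppose that $g\varphi\notin\Q\varphi$ for some $g\in G$. On the $\Q$-span of the $K_j$ choose a $\Q$-linear functional $\ell$ with $\ell(\varphi)=0$ and $\ell(g\varphi)=1$, and put
\[
\chi(v)=(-1)^{\lfloor \ell(v)\rfloor},\qquad
N=\sum_{j=0}^{n-1}\chi(K_j)=\sum_{j=0}^{n-1}\chi(gK_j).
\]
The two sums agree because $g$ permutes the roots. By \eqref{step},
\[
\chi(gK_{j+d})=-\chi(gK_j),\qquad \chi(K_{j+d})=\chi(K_j).
\]
The first equality gives $N=-N$. The second shows that the sequence $\chi(K_j)$ has the odd period $e=\gcd(d,n)$. So $N$ is $n/e$ times a sum of an odd number of signs, and $N\neq0$, a contradiction.

Thus every $g\in G$ multiplies $\varphi$ by a rational number, which is $\pm1$ because $G$ is finite. Hence $\varphi^2\in\C(t)$. It has no finite poles, since the roots $u_j$ are locally bounded.
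\end{proof}

The second fact we need is well known; the argument is that of \cite{CM}.

\begin{proposition}\label{luroth}
Let $x_1(t),x_2(t)$ be two branches of $P^{-1}$ which are real on a real interval. There is $r\in\R[x]$ such that the polynomials $A$ with $A(x_1)\equiv A(x_2)$ are exactly the elements of $\C[r]$.
\end{proposition}

\begin{proof}
The rational functions $A$ with $A(x_1)\equiv A(x_2)$ form a field between $\C(P)$ and $\C(x)$. By L\"uroth's theorem it equals $\C(r)$ for some rational $r$, and after a M\"obius transformation $r(\infty)=\infty$. If $B\circ r$ is a non-constant polynomial, then $\infty$ is the only preimage under $r$ of a pole of $B$, so both $B$ and $r$ are polynomials. This applies to $P$ and to every other non-constant polynomial of the field. The ring $\C[r]$ is stable under complex conjugation of coefficients, so its unique monic generator without constant term is real.
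\end{proof}

\section{Hyperelliptic Abelian integrals}\label{hyper}

We first recall why the form \eqref{I} is general. Modulo exact forms, a polynomial one-form is a sum of terms $y^m\,dA(x)$ with $m\geq1$. Modulo exact forms and multiples of $d(y^2-f)$, such a term with $m\geq2$ equals $-\frac m2Af'y^{m-2}dx$. By induction only a term $y\,dK(x)$ remains.

\subsection{The expansion at infinity}\label{expansion}

Write $\sqrt{1-w}=\sum_{m\geq0}b_mw^m$. Since $b_m=O(m^{-3/2})$, the series converges absolutely and uniformly for $|w|\leq1$. For $|t|>R$ the set
\[
D_t=\{x\in\C: |P(x)|\leq|t|\}
\]
is a closed topological disc, because $P^{1/n}$ is a conformal coordinate on $\{|P|>R\}$. The roots $u_j(t)$ lie on its boundary. Over $D_t$ the curve $C_t$ consists of two sheets $y=\pm y_t(x)$, where
\[
y_t(x)=t^{1/2}\sum_{m\geq0}b_m\bigl(P(x)/t\bigr)^m .
\]

\begin{proposition}\label{half}
Let $c$ be a piecewise smooth one-chain in $D_t$ whose boundary is the zero-cycle $\delta(t)$. In the notation \eqref{phi},
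\begin{equation}\label{main}
2\int_c y_t\,dK=\sqrt\pi\,\sum_\lambda
\frac{\Gamma(\lambda+1)}{\Gamma(\lambda+\frac32)}\,a_\lambda t^{\lambda+1/2}.
\end{equation}
The quotient of Gamma functions vanishes exactly for $\lambda=-\frac32,-\frac52,\dots$
\end{proposition}

\begin{proof}
Let $A_m$ be a polynomial primitive of $P^mK'$. Then $\int_cP^m\,dK=\int_\delta A_m$. As a function of $t$, the last integral has derivative $t^m\varphi'(t)$, and by \eqref{phi} its expansion has no constant term. Therefore
\[
\int_cP^m\,dK=\sum_\lambda\frac{\lambda a_\lambda}{\lambda+m}\,t^{\lambda+m},
\qquad
2\int_cy_t\,dK=\sum_\lambda 2\lambda a_\lambda t^{\lambda+1/2}\sum_{m\geq0}\frac{b_m}{\lambda+m}.
\]
The double series converges absolutely, since $|\lambda+m|\geq1/n$. For $\lambda>0$ the inner sum is
\[
\int_0^1w^{\lambda-1}\sqrt{1-w}\,dw=\frac{\sqrt\pi\,\Gamma(\lambda)}{2\,\Gamma(\lambda+\frac32)} .
\]
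By analytic continuation in $\lambda$, it equals the right-hand side for all $\lambda\notin\Z$.
\end{proof}

\subsection{Integrals along arbitrary cycles}

Let $c^\pm$ be the lifts of $c$ to the two sheets, and put $\gamma_\delta=c^+-c^-$. This is a one-cycle on $C_t$, and the integral of $y\,dK$ along it is \eqref{main}.

Every homology class arises in this way. Indeed, move each $x\notin D_t$ so that $P(x)$ travels radially to the circle of radius $|t|$. Since $y\neq0$ before arrival, this motion lifts to a deformation retraction of $C_t$ onto the two sheets over $D_t$. These are two discs which meet exactly at the $n$ points $(u_j,0)$. By the Mayer--Vietoris sequence, $\delta\mapsto\gamma_\delta$ is an isomorphism from the group of zero-cycles onto $H_1(C_t,\Z)$. It depends continuously on $t$.

Now continue a given family $\gamma(t)$ to the region $|t|>R$ along any path of regular values. There it equals $\gamma_\delta$ for some $\delta$, and $I(t)$ is the series \eqref{main}. If $I$ is rational, this series contains only integer powers of $t$. So $a_\lambda=0$ for $\lambda\notin\frac12+\Z$, that is, $\varphi+\sigma\varphi=0$. Conversely, under this condition exactly the terms with $\lambda=-\frac12,\frac12,\frac32,\dots$ survive in \eqref{main}, and $I$ is a polynomial. We have obtained the following result.

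\begin{theorem}\label{cycles}
The integral $I(t)$ is rational if and only if
\begin{equation}\label{crit}
\int_{\delta+\sigma\delta}K\equiv0,
\end{equation}
and it is then a polynomial. It vanishes identically if and only if \eqref{crit} holds and $\int_\delta K=O(|t|^{-3/2})$ as $t\to\infty$. \qed
\end{theorem}

\subsection{Integrals along real ovals}\label{ovalsec}

Let $f$ be real, and let $\gamma(t)$, for $t$ in an open interval, be a continuous family of ovals. Thus $x_1(t)<x_2(t)$ are simple real roots of $f+t$, this polynomial is positive between them, and
\[
I(t)=2\int_{x_1(t)}^{x_2(t)}\sqrt{f(x)+t}\;dK(x).
\]
The ovals may surround any number of critical points, and $K$ may have complex coefficients.

\begin{theorem}[Gavrilov--Pakovich]\label{ovals}
One has $I\equiv0$ if and only if $f,K\in\C[r]$ for some $r\in\R[x]$ satisfying $r(x_1(t))\equiv r(x_2(t))$.
\end{theorem}

\begin{proof}
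If $r$ exists, the real substitution $w=r(x)$ turns $I(t)$ into an integral with equal limits, so $I\equiv0$.

Assume that $I\equiv0$, and put $\varphi=K(x_2)-K(x_1)$. By Proposition \ref{luroth} it suffices to prove that $\varphi\equiv0$. Adding a constant to $f$, we may suppose that $0$ lies in the interval and is a regular value of $P$. Set $a=x_1(0)$ and $b=x_2(0)$, so that $P\leq0$ on $[a,b]$. For small $t>0$, split the integral at $a$ and $b$ and substitute $x=x_i(st)$ in the two outer parts. This gives
\begin{equation}\label{split}
I(t)=2\int_a^b\sqrt{t-P}\;dK+2t^{3/2}\int_0^1\sqrt{1-s}\;\varphi'(st)\,ds .
\end{equation}
Choose $0<\theta<\pi/2$ so that the sector $0<\arg t<\theta$ contains no critical value of $P$. The functions $x_1,x_2$ extend holomorphically from a disc about $0$ to this sector. With principal square roots, the right-hand side of \eqref{split} is holomorphic on the union of the sector and the right half of the disc. Hence it vanishes in the whole sector.

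For $t$ in the sector, this right-hand side equals $2\int_c\sqrt{t-P}\,dK$. Here the path $c$ goes from $x_1(t)$ to $a$ along the arc $x_1(st)$, then along $[a,b]$, and then to $x_2(t)$ along the arc $x_2(st)$. If $|t|>\max\bigl(R,\max_{[a,b]}|P|\bigr)$, then $c\subset D_t$. Moreover $\sqrt{t-P}=y_t$ on $c$, since $0\leq\arg(t-P)\leq\arg t$ away from its ends. So Proposition \ref{half} applies to $\delta=x_2-x_1$, and the series \eqref{main} is zero.

It follows that the expansion of $\varphi$ contains only the powers $t^{-3/2},t^{-5/2},\dots$ In particular $\sigma\varphi=-\varphi$, and $\varphi^2$ is a polynomial by Proposition \ref{parity}. This polynomial tends to zero at infinity. Therefore $\varphi\equiv0$.
\end{proof}

\noindent{\bf Remark.}
Some special property of a single oval has to enter the proof. Let $P$ be a real monic sextic with six simple real roots and with $G=S_6$. For small $t$ there are three ovals, lying over $[x_1,x_2]$, $[x_3,x_4]$ and $[x_5,x_6]$. Their sum, with suitable signs $\epsilon_i$, is homologous to a loop around a point at infinity. If $\deg K\leq2$, the residue of $y\,dK$ at this point is independent of $t$, because $K'/y=O(x^{-2})$. So $I\equiv0$ for some non-constant $K$ of degree at most two. However,
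\[
\sum_{i=1}^3\epsilon_i\bigl(K(x_{2i})-K(x_{2i-1})\bigr)\not\equiv0 .
\]
Otherwise a transposition would give $K(x_1)\equiv K(x_2)$, and $K$ would take the same value at all six roots.

The last step of the proof in the arXiv version of \cite{GP} replaces the star of critical values by a real segment ending at the value where $y=0$, which is a pole for the moments used there. The example shows that this replacement is not valid for all cycles. In our proof, the special property of a single oval is supplied by Proposition \ref{parity}.

\section{Complements on zero-cycles}\label{compl}

Nothing in this section is needed for Theorems \ref{cycles} and \ref{ovals}.

\subsection{The criterion in terms of a constellation}

We recall the zero-cycles used in \cite{GP}. Fix a regular value $t$ and a star $S\subset\C\mathbb P^1\setminus\{t\}$ with a generic centre $c_0$, whose rays are straight in the coordinate $1/(t-z)$. The rays $S_1,\dots,S_k$ end at the finite critical values $c_1,\dots,c_k$ of $P$, and the ray $S_\infty$ ends at infinity. Fix a branch of $\sqrt{t-z}$ on $S\setminus\{\infty\}$.

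On the compactification of $C_t$, the condition $P(x)\in S$ defines a graph. Its edges, oriented away from $c_0$, are $z\mapsto(u(z),\pm\sqrt{t-z})$, where $u$ is a branch of $P^{-1}$ at $c_0$. Its faces are $n$ discs, one around each point where $y=0$. Deform $\gamma(t)$ onto the graph, and let $\delta_i$ be the sum, over the edges above $S_i$, of the multiplicity of the edge times $\pm u(z)$.

The boundary of a face is invariant under $y\mapsto-y$ and so contributes nothing. Hence the $\delta_i$ depend only on the homology class of $\gamma(t)$. By continuity they do not change when $t$ moves in the complement of $S$.

\begin{theorem}\label{star}
The following are equivalent:
\begin{enumerate}
\item $I$ is rational;
\item $\int_{\delta_\infty}K$ is constant;
\item $\int_{\delta_i}K$ is constant for every $i=1,\dots,k,\infty$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (3) is \cite[Theorem 4.1]{GP}.

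\begin{proof}
Move $t$ so far out that the circle $|z|=|t|$ meets $S$ only once, on $S_\infty$. After a common change of sign, the chosen square root agrees with $y_t$ inside this circle. The preimage of $S_\infty$ under $P$ consists of $n$ arcs $e_j$, where $e_j$ leaves $D_t$ between $u_j$ and $u_{j+1}$.

Write $\gamma=\gamma_\delta$ with $\delta=\sum n_ju_j$, and take $c=\sum n_jq_j+c'$. Here $q_j$ joins the initial point of $e_j$ to $u_j$ in $D_t\setminus P^{-1}(S)$, and $c'$ lies in the tree $P^{-1}(S_1\cup\dots\cup S_k)$. The path $q_j^+-q_j^-$ crosses the face around $(u_j,0)$. Push it to the boundary of this face. Its projection then goes once around $u_j$, so the path runs out along $e_j$ on the sheet $+$, returns along $e_{j-1}$ on the sheet $-$, and afterwards stays over the tree. Identifying each $e_j$ with its branch of $P^{-1}$, we get $\delta_\infty=\sum n_j(e_{j-1}+e_j)$. This is an analytic continuation of $\delta+\sigma\delta$. By Theorem \ref{cycles}, (1) and (2) are equivalent, and the constant in (2) is zero.

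It remains to derive (3) from (2). Regard the $\delta_i$ as vectors in $\Q^n$ by means of the fibre over $c_0$. For $1\leq i\leq k$, let $T_i\in G$ be the monodromy around $c_i$ along $S_i$, and put $M_i=(T_i-1)\Q^n$. This space consists of the vectors whose coordinates sum to zero on each orbit of $T_i$. Since $\gamma$ has no boundary at the vertices over $c_i$ and over $c_0$,
\[
\delta_i\in M_i,\qquad \delta_1+\dots+\delta_k=-\delta_\infty .
\]
The $T_i$ generate a transitive group, so $\sum M_i$ has dimension $n-1$. Also $\sum\dim M_i=\deg P'=n-1$. Hence the sum is direct.

The vectors along which the integral of $K$ vanishes identically form a $G$-invariant subspace. The orthogonal projection $\pi$ with this kernel commutes with $G$, and therefore preserves each $M_i$. So $\pi\delta_\infty=0$ implies $\pi\delta_i=0$ for all $i$.
\end{proof}

\subsection{Polynomials with vanishing zero-dimensional integrals}

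Identify a sum $\sum v_ju_j$ with the vector $v\in\Q^n$. For a subspace $V$, let $Z_V$ be the space of polynomials $K$ such that $\int_vK\equiv0$ for all $v\in V$. The solutions of \eqref{crit} form the space $Z_V$, where $V$ is spanned by the $G$-orbit of $\delta+\sigma\delta$.

Let $\mathcal D$ be the set of degrees $d=\deg A_d$ of polynomial decompositions $P=A_d\circ W_d$. For $d\in\mathcal D$, let $V_d\subset\Q^n$ be the space of $d$-periodic vectors. Let $d_1,\dots,d_l$ be the maximal elements, for divisibility, among the proper divisors of $d$ in $\mathcal D$, and put
\[
U_d=V_d\cap V_{d_1}^\perp\cap\dots\cap V_{d_l}^\perp .
\]
Pakovich and Muzychuk \cite{PM} proved that every $G$-invariant subspace of $\Q^n$ is a sum of some of the $U_d$. This is quoted in \cite{GP} to reduce the description of $Z_V$ to the following statement, which is Theorem 3.3 there. Its proof in \cite{GP}, following \cite{PM}, removes terms from Puiseux series by successive averagings. We perform all the averagings at once.

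\begin{theorem}
$Z_{U_d}=Z_{V_d}+\C[W_{d_1}]+\dots+\C[W_{d_l}]$.
\end{theorem}

\begin{proof}
For $e\in\mathcal D$, let $(E_eK)(x)$ be the mean of $K$ over the fibre of $W_e$ through $x$. By the theorem on symmetric functions, $E_e$ projects $\C[x]$ onto $\C[W_e]$. Since $\sigma$ permutes the $e$ values $W_e(u_j)$ cyclically, the fibres of $W_e$ correspond to the residue classes of $j$ modulo $e$. Hence $E_e$ is adjoint, for the pairing $\int_vK$, to the orthogonal projection of $\Q^n$ onto $V_e$. These projections are polynomials in $\sigma$, so they commute, and so do the $E_e$. Consequently
\[
Z_{V_d}=\ker E_d,\qquad Z_{U_d}=\ker (E_dF),\qquad\text{where } F=\prod_{i=1}^l(1-E_{d_i}).
\]
The operator $E_dF$ annihilates $Z_{V_d}$ and each $\C[W_{d_i}]$. Conversely, if $E_dFK=0$, then $FK\in Z_{V_d}$, and expanding the product shows that $K-FK\in\sum_i\C[W_{d_i}]$.
\end{proof}

\end{document}
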